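\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sparse recovery with unknown variance:\\ arbitrary signs and linear sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the model $y=X\beta+z$, where $X$ is a fixed $n\times p$ matrix with unit columns and coherence $\mu$, the support of $\beta$ is a random set of size $s$, and the noise variance $\sigma^2$ is unknown. Chr\'etien and Darses proved exact support recovery for random signs, $\mu\lesssim1/\log p$ and $s\lesssim p/(\|X\|^2\log p)$. We prove it for arbitrary signs under the single condition $s\lesssim p^{1-C\mu}/(\|X\|^2\log(e\|X\|^2))$, with nonzero coefficients down to the sharp threshold $\sigma(\sqrt{2\log p}+\sqrt{2\log s})$. For incoherent frames of bounded redundancy, $s$ may thus be proportional to $n$. This estimator uses an exhaustive search. For $\mu\lesssim1/\log p$, the same sparsity and arbitrary signs, we also prove that the convex estimator of Chr\'etien and Darses has prediction error $O(\sigma\sqrt{s\log(ep/s)})$ and is exact in the absence of noise. In their original regime it attains the sharp threshold.
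\end{abstract}

\section{Introduction}

\subsection{Problem statement}
We observe
\[
y=X\beta+z,\qquad z\sim\mathcal N(0,\sigma^2I_n),
\]
where $X\in\R^{n\times p}$ is deterministic with columns $X_j$ of unit norm. Both $\beta$ and $\sigma$ are unknown, and the goal is to find the support and the signs of $\beta$. The design enters our assumptions only through two computable numbers,
\[
\mu=\max_{i\ne j}|\la X_i,X_j\ra|\qquad\text{and}\qquad L=\|X\|^2 .
\]
For a tight frame, $L=p/n$ is the redundancy.

\subsection{Existing results in the known variance case}
Cand\`es and Plan \cite{CP} proved that the LASSO recovers the signed support when the support and the signs are random, $\mu\le c/\log p$, $s\le cp/(L\log p)$, and the nonzero coefficients exceed $C\sigma\sqrt{\log p}$. Their argument rests on the conditioning of random submatrices \cite{Tr08,CD12}. The factor $\log p$ is still present in the later extensions to other laws of the support \cite{RS,Sch}.

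That factor has been removed in special situations. For conditioning alone, Bourgain and Tzafriri \cite{BT} (see also \cite{Tr08b}) allow $s$ proportional to $p$ when $L$ is bounded and $\mu\le(\log p)^{-1-a}$, $a>0$. The closest recovery result is due to Chen, Zhang, Ji, Dong and Liu \cite{CZ}. They draw at random a fixed fraction of the rows of a unitary matrix with entries $O(p^{-1/2})$, and show that noiseless $\ell_1$ minimization recovers every vector on a random support of linear size. Their proof uses the randomness of the rows, so it does not apply to a given matrix.

For an orthogonal design, the threshold for exact selection is $\sigma(\sqrt{2\log(p-s)}+\sqrt{2\log s})$ \cite{BNST}.

\subsection{Existing results in the unknown variance case}
Chr\'etien and Darses \cite{CD} tune the LASSO with the empirical variance of its own residual. They call this Strategy (A); it coincides with the square-root or scaled LASSO \cite{BCW,SZ}. Their main theorem gives exact recovery under the assumptions of \cite{CP}, together with $n\gtrsim s\log p$, for nonzero coefficients above a multiple of $\sigma\sqrt{(nL/p)\log p}$. Sharper guarantees are known under restricted eigenvalue conditions \cite{De} and for random designs \cite{NT}. They cannot be read off from $\mu$ and $L$.

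\subsection{Our contribution}
We study Strategy (A) and a new estimator, Strategy (R), which searches over a class of \emph{regular} supports. The table compares the conditions for exact recovery. Constant factors are omitted in the third and fourth rows. ``Sharp'' stands for $\sqrt{2\log p}+\sqrt{2\log s}$ up to a factor arbitrarily close to $1$.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
 & \cite{CD} & Theorem \ref{T1} & Theorem \ref{T2} & Theorem \ref{T3}\\ \hline
Strategy & (A) & (R) & (A), thresholded & (A)\\
Signs & random & arbitrary & arbitrary & random\\
Bound on $s$ & $\frac{p}{L\log p}$ & $\frac{p^{1-C\mu}}{L\log(eL)}$ & $\frac{p}{L\log(eL)}$ & $\frac{p}{L\log p}$\\
Bound on $\mu$ & $1/\log p$ & implied by the above & $1/\log p$ & $1/\log p$\\
$\min|\beta_j|/\sigma$ & $C\sqrt{\frac{nL}{p}\log p}$ & sharp & $C\big(\sqrt{\log p}+\mu s\sqrt{\log\frac{ep}s}\big)$ & sharp\\
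Polynomial time & yes & no & yes & yes
\end{tabular}
\end{center}

Theorems \ref{T1} and \ref{T2} are the main results. Theorem \ref{T3} is a routine sharpening of \cite{CD}. Unlike \cite{CD}, we do not compute numerical constants.

The main new fact is that one family of sets contains almost all supports and has the property that the union of \emph{any two} members is well conditioned. Its proof combines Maurey's empirical method \cite{Pi} with the idea of containers \cite{KW,BMS,ST}, and with dense models obtained from the minimax theorem \cite{Go,RTTV}. Dense models were applied to another question on random submatrices in \cite{NV}. For Theorem \ref{T2}, we pass from Gaussian coefficients to arbitrary ones by symmetrization and comparison, as is done in \cite{CZ}. We then use a Brownian motion whose coordinates freeze at a boundary, an idea taken from Lovett and Meka \cite{LM}.

\subsection{Plan of the paper}
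Section \ref{S2} defines the estimators, states the theorems and discusses their optimality. The theorems are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The three propositions on which they rest are proved in the appendices.

\subsection{Notations}
We write $[p]=\{1,\dots,p\}$, with $p\ge2$, and $H=X^tX-I_p$. The submatrix of $H$ with rows in $A$ and columns in $B$ is $H_{AB}$, and a dot stands for all indices. We put $G_A=X_A^tX_A$. The orthogonal projection onto the range of $X_A$ is $P_A$, and $P_A^\perp=I_n-P_A$. A norm without subscript is the Euclidean or the operator norm. We shall use
\[
1\le L\le p\le nL,\qquad \|H\|\le L,\qquad \|H_{\cdot j}\|^2\le L .
\]
The proofs use $\mu$ only as an upper bound on the entries of $H$, so we may take $\mu>0$. The letter $K$ denotes absolute constants, which may change from line to line.

\section{The estimators}\label{S2}

\subsection{Definition of the estimators}

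\subsubsection{Strategy (A)}
Given $\lambda_0>0$, let
\begin{equation}\label{A}
\hat\beta\in\operatorname*{argmin}_{b\in\R^p}\ \|y-Xb\|+\lambda_0\|b\|_1,\qquad \hat\sigma=\|y-X\hat\beta\|/\sqrt n .
\end{equation}
If $\hat\sigma>0$, then $\hat\beta$ solves the LASSO with parameter $\lambda_0\sqrt n\,\hat\sigma$. This is the estimator of \cite{CD}, with $C_{\rm var}\log p=n\lambda_0^2$.

\subsubsection{Strategy (R)}
Throughout, $\e>0$ is smaller than a suitable absolute constant, and
\begin{equation}\label{par}
\mu\le\e,\qquad \frac1p\le\kappa\le\kappa_0:=\frac{\e^3}{L\log(eL)} .
\end{equation}
Since $\kappa\log(e/\kappa)$ increases with $\kappa$, this gives
\begin{equation}\label{kl}
\kappa L\log(e/\kappa)\le\e^3\big(2+3\log(1/\e)\big)\le\e^{5/2}.
\end{equation}

\begin{defi}
A set $A\subset[p]$ is \emph{$q$-regular} if, for every $v\in\R^p$,
\[
\#\{i\in A:\ |(Hv)_i|\ge1\}\ \le\ q\Big(\e\|v\|_1+\kappa\sum_{i=1}^p\big(|(Hv)_i|-\tfrac14\big)_+\Big).
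\]
It is \emph{regular} if it is $1$-regular.
\end{defi}

The union of a $q$-regular set and a $q'$-regular set is $(q+q')$-regular. Singletons are regular, because $\|Hv\|_\infty\le\mu\|v\|_1\le\e\|v\|_1$.

Fix $\alpha>0$ and $\gamma\in(0,1)$, and put
\[
\tau_m=\sqrt{2\log m+2\alpha\log p}.
\]
Take $\kappa=\kappa_0$ and let $\mathcal G$ be the family of regular sets with at most $\kappa p$ elements. Strategy (R) is
\begin{gather}
\hat\sigma=\min_{A\in\mathcal G}\|P_A^\perp y\|/\sqrt n,\qquad \hat\lambda=(1+\gamma/2)\,\hat\sigma\,\tau_p,\nonumber\\
\hat\beta\in\operatorname*{argmin}_{\supp b\in\mathcal G}\ \|y-Xb\|^2+\hat\lambda^2\,|\supp b| .\label{R}
\end{gather}
It uses neither $\sigma$ nor $s$.

\subsection{Main results}

\begin{ass}\label{ass}
The set $T$ is uniformly distributed among the subsets of $[p]$ of cardinality $s\ge1$, and is independent of $z$.
\end{ass}

In the first two theorems, a single event serves for all $\beta$. The signs and the magnitudes may therefore depend on $T$ and on $z$.

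\begin{theo}\label{T1}
Let $\alpha>0$ and $\gamma\in(0,1)$. There are $\e,c,C>0$, depending only on $\alpha$ and $\gamma$, with the following property. Let Assumption \ref{ass} hold with $\sigma>0$ and
\begin{equation}\label{main}
s\le\frac{c\,p^{\,1-C\mu}}{L\log(eL)} .
\end{equation}
Then, with probability at least $1-3p^{-\alpha}-3e^{-cn}$, for every $\beta$ with support $T$ such that
\begin{equation}\label{bmin}
\min_{j\in T}|\beta_j|\ge(1+\gamma)\,\sigma\,(\tau_p+\tau_s),
\end{equation}
Strategy (R) satisfies $\sgn\hat\beta=\sgn\beta$ and $|\hat\sigma/\sigma-1|\le\gamma$. Moreover, $\hat\beta$ is the least squares estimator on $T$.
\end{theo}

\begin{theo}\label{T2}
Let $\alpha>0$ and $\ell_s=\log(ep/s)$. There are $c,C,C_1>0$, depending only on $\alpha$, with the following property. Let Assumption \ref{ass} hold with $\sigma\ge0$ and
\begin{equation}\label{main2}
\mu\le\frac c{\log p},\qquad s\le\frac{c\,p}{L\log(eL)} .
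\end{equation}
Take $\lambda_0=C_1\sqrt{\ell_s/n}$. Then, with probability at least $1-C(p^{-\alpha}+e^{-cn})$, for every $\beta$ with $\supp\beta\subset T$, every solution of \eqref{A} satisfies $\sigma/2\le\hat\sigma\le2\sigma$ and
\begin{gather*}
\|X(\hat\beta-\beta)\|\le C\sigma\sqrt{s\ell_s},\qquad \|\hat\beta-\beta\|_1\le C\sigma s\sqrt{\ell_s},\\
\|\hat\beta-\beta\|_\infty\le C\sigma\Theta,\qquad\text{where }\ \Theta=\sqrt{\log p}+\mu s\sqrt{\ell_s}.
\end{gather*}
In particular, $\hat\beta=\beta$ if $\sigma=0$. Keeping the coordinates with $|\hat\beta_j|>2C\hat\sigma\Theta$ recovers the signed support whenever the nonzero $|\beta_j|$ exceed $5C\sigma\Theta$.
\end{theo}

In Theorem \ref{T2}, $s$ need only be an upper bound on the sparsity, since a smaller uniform support can be completed to a uniform set of size $s$. One may always use the largest $s$ allowed by \eqref{main2}, which is computed from $X$.

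\begin{theo}\label{T3}
Let $\alpha>0$ and $\gamma\in(0,1)$. There is $c=c(\alpha,\gamma)>0$ with the following property. Let Assumption \ref{ass} hold with $\sigma>0$, $\mu\le c/\log p$ and $s\le cp/(L\log p)$. Let $\beta$ have support $T$ and satisfy \eqref{bmin}, and let its signs be independent and uniform given $T$. Take $\lambda_0=(1+\gamma/2)\tau_p/\sqrt n$. Then, with probability at least $1-5p^{-\alpha}-3e^{-cn}$, problem \eqref{A} has a unique solution and $\sgn\hat\beta=\sgn\beta$.
\end{theo}

\subsection{Important comments}

\subsubsection{About the threshold}
The constant in \eqref{bmin} is sharp for every design. Let $\beta=b\mathbf 1_T$ with $b>0$ and $\sigma$ known. Maximum likelihood then minimizes the probability of error. It errs if exchanging some $i\in T$ with some $j\notin T$ increases the likelihood, that is, if $\la z,X_j-X_i\ra>b(1-H_{ij})$. By the Sudakov--Fernique inequality and Gaussian concentration, this has probability at least $1/2$ once
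\[
(1+\mu)\,b\le\sigma\sqrt{1-\mu}\,\big(\sqrt{2\log(p-s)}+\sqrt{2\log s}\big)-K\sigma .
\]
This matches \eqref{bmin} when $\alpha,\gamma,\mu$ are small and $p$ is large.

\subsubsection{About the coherence}
The factor $p^{-C\mu}$ in \eqref{main} is necessary, up to the value of $C$. In the spirit of \cite[Example 2.2]{BT}, let $X$ be block diagonal, each block consisting of the $m+1$ vertices of a regular simplex centred at $0$ in $\R^m$. Then $\mu=1/m$ and $L\le2$. If $s\ge8p^{1-\mu/2}$, a given block lies in $T$ with probability at least $(s/2p)^{m+1}\ge4^{m+1}/p$. By negative association, some block lies in $T$ with probability at least $1-e^{-8}$. Adding a constant to $\beta$ on that block leaves $X\beta$ unchanged.

\subsubsection{About the sparsity}
For a tight frame with $\mu\le c/\log p$, condition \eqref{main} reads $s\lesssim n/\log(ep/n)$, the order known for Gaussian matrices. For instance, Theorems \ref{T1} and \ref{T2} allow $s=cn$ in the union of the identity and a Hadamard basis. When $L$ is bounded this order is optimal, since $X_T$ must be injective. For coefficients of order $\sigma\sqrt{\log p}$, Fano's inequality requires
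\[
s\log(p/s)\le n\log\big(1+Cs\log p/n\big)+2\log2 .
\]
For tight frames the order is therefore also optimal when $L\ge p^a$ with $a>0$ fixed, and it is optimal within a factor $\log\log p$ in between.

\subsubsection{About Strategy (A)}
Theorem \ref{T1} is false for Strategy (A), however it is tuned. Exact sign recovery by the LASSO needs $n\gtrsim s\log p$ already for Gaussian designs \cite{Wa}. It also fails for some sign patterns. Take $X=[I_n,\ n^{-1/2}\mathbf 1]$, $2\sqrt n\le s=o(n)$ and $\beta\ge0$. With high probability $T\subset[n]$. Sign recovery with parameter $\lambda$ then requires
\[
\max_{i\in[n]\setminus T}|z_i|\le\lambda\qquad\text{and}\qquad\Big|s\lambda+\sum_{i\in[n]\setminus T}z_i\Big|\le\lambda\sqrt n .
\]
Together these force $|\sum z_i|\ge\sqrt n\max|z_i|$, an event whose probability tends to $0$.

We do not know whether some other polynomial-time estimator satisfies Theorem \ref{T1}, even for random signs.

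\subsubsection{About random paving}
Let $H$ be any symmetric matrix with zero diagonal, norm at most $1$ and entries at most $a/\log p$. Then $I_p+H$ is a Gram matrix. For large $p$, Propositions \ref{P1} and \ref{P2} show that a random principal submatrix of density $c(\e)e^{-C(\e)a}$ has norm at most $K\e$ with high probability. This extends the random paving theorem of \cite{BT} to entries of order $1/\log p$. By \cite[Example 2.2]{BT}, the exponential dependence on $a$ is needed.

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Enforcing invertibility on pairs of supports}
The next two propositions are proved in Appendices \ref{AA} and \ref{AB}. Both assume \eqref{par}.

\begin{prop}\label{P1}
Let $T$ be a random set such that $\bP(S\subset T)\le\delta^{|S|}$ for all $S\subset[p]$. If
\[
\delta\le K^{-1}\kappa\,p^{-K(1+\alpha)\mu/\e}
\]
with $K$ a large enough absolute constant, then $T$ is regular with probability at least $1-p^{-\alpha}$.
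\end{prop}

\begin{prop}\label{P2}
If $A$ is $3$-regular, then $\|H_{AA}\|\le r:=K\e\le1/2$. If $A$ is regular, then
\[
\max_{j\in[p]}\|H_{Aj}\|^2\le\nu:=2\e\mu+4\kappa L .
\]
\end{prop}

We choose $\e$ small in terms of $\gamma$, then $C$ large and $c$ small. Since $s\ge1$, condition \eqref{main} gives $\mu\le1/C$. It therefore implies \eqref{par} with $\kappa=\kappa_0$, the bound $s\le\kappa p$, and the hypothesis of Proposition \ref{P1} with $\delta=s/p$. Hence $T\in\mathcal G$ with probability at least $1-p^{-\alpha}$. We fix such a $T$. By Proposition \ref{P2},
\begin{equation}\label{rip}
\|Xh\|^2\ge(1-r)\|h\|^2\qquad\text{whenever }\supp h\subset A\cup T,\ A\in\mathcal G .
\end{equation}

\subsection{Study of $\hat\sigma$}
By \eqref{kl} and $p\le nL$, we have $|\mathcal G|\le(e/\kappa)^{\kappa p}\le e^{\e^2n}$ and $|A\cup T|\le\e^2n$ for $A\in\mathcal G$. A projection $P$ of rank $d$ satisfies $\bP(\|Pz\|>\sigma(\sqrt d+\sqrt{2t}))\le e^{-t}$. Take $t=2\e^2n$. With probability at least $1-3e^{-cn}$,
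\begin{equation}\label{chi}
\big|\|z\|-\sigma\sqrt n\big|\le\e\sigma\sqrt n,\qquad \max_{A\in\mathcal G}\|P_{A\cup T}z\|\le3\e\sigma\sqrt n .
\end{equation}
Now $\|P_T^\perp y\|\le\|z\|$, and $\|P_A^\perp y\|\ge\|P_{A\cup T}^\perp z\|$ for every $A$. Thus $|\hat\sigma/\sigma-1|\le4\e$.

\subsection{The oracle estimator}
Let $\tilde\beta$ be the least squares estimator on $T$, so that $\tilde\beta_T-\beta_T=G_T^{-1}X_T^tz$. The coordinates of this vector have variance at most $\sigma^2/(1-r)\le(1+\gamma)^2\sigma^2$. By a union bound, with probability at least $1-2p^{-\alpha}$,
\begin{equation}\label{noise}
\|G_T^{-1}X_T^tz\|_\infty\le(1+\gamma)\sigma\tau_s,\qquad \|X^tP_T^\perp z\|_\infty\le\sigma\tau_p .
\end{equation}
None of these events involves $\beta$. Under \eqref{bmin}, they give
\begin{equation}\label{orc}
\sgn\tilde\beta=\sgn\beta,\qquad \min_{j\in T}|\tilde\beta_j|\ge(1+\gamma)\sigma\tau_p .
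\end{equation}

\subsection{Last step of the proof}
Let $b$ have support $A\in\mathcal G$, and put $h=b-\tilde\beta$. Since $y-X\tilde\beta=P_T^\perp z$, the criterion in \eqref{R} at $b$, minus its value at $\tilde\beta$, equals
\[
\|Xh\|^2-2\la P_T^\perp z,Xh\ra+\hat\lambda^2\big(|A\setminus T|-|T\setminus A|\big).
\]
Recall that $X_T^tP_T^\perp=0$. By \eqref{rip} and \eqref{noise}, this quantity is at least
\[
\sum_{j\in A\cap T}(1-r)h_j^2+\sum_{j\in A\setminus T}\Big((1-r)h_j^2-2\sigma\tau_p|h_j|+\hat\lambda^2\Big)+\sum_{j\in T\setminus A}\Big((1-r)\tilde\beta_j^2-\hat\lambda^2\Big).
\]
For $\e$ small enough,
\[
\frac{\sigma^2\tau_p^2}{1-r}<\hat\lambda^2<(1-r)(1+\gamma)^2\sigma^2\tau_p^2 .
\]
With \eqref{orc}, this makes every term of the last two sums positive. The total is therefore positive unless $b=\tilde\beta$. Hence $\hat\beta=\tilde\beta$. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

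\subsection{A compatibility inequality}
Take $\kappa=\kappa_0$, with $\e$ small in terms of $\alpha$, and then $c$ small. The next proposition is proved in Appendix \ref{AC}.

\begin{prop}\label{P3}
Under Assumption \ref{ass} and \eqref{main2}, with probability at least $1-2p^{-\alpha}$,
\[
\|(Hh)_T\|_1\le\tfrac14\big(\|h\|_1+\sqrt s\,\|Xh\|\big)\qquad\text{for all }h\in\R^p .
\]
\end{prop}

By Propositions \ref{P1} and \ref{P2}, we may also assume $\|X_T\|^2\le3/2$. Since $h_T=X_T^tXh-(Hh)_T$, we get $\|h_T\|_1\le\frac14\|h\|_1+\frac32\sqrt s\|Xh\|$. Equivalently,
\begin{equation}\label{comp}
\Delta(h):=\|h_T\|_1-\|h_{T^c}\|_1\le-\tfrac12\|h\|_1+3\sqrt s\,\|Xh\| .
\end{equation}

\subsection{Study of the noise}
We use Maurey's argument, as in \cite{Be}. Suppose $\|h\|_1\le s$ and $\|Xh\|^2\le s$. Let $\tilde h$ be a sum of $s$ independent vectors, each with values in $\{0,\pm e_1,\dots,\pm e_p\}$ and mean $h/s$. Then $\E\tilde h=h$ and $\E\|X\tilde h\|^2\le2s$.

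There are at most $N=(3ep/s)^s$ such sums, and $N\ge p$. With probability at least $1-p^{-\alpha}$, all of them satisfy $\la z,X\tilde h\ra\le\sigma\|X\tilde h\|\sqrt{2(1+\alpha)\log N}$. Averaging over $\tilde h$ and using homogeneity, we obtain $C_2=C_2(\alpha)$ such that
\begin{equation}\label{mau}
\la z,Xh\ra\le C_2\sigma\sqrt{\ell_s}\,\big(\|h\|_1+\sqrt s\|Xh\|\big)\qquad\text{for all }h .
\end{equation}
We also assume $\frac34\sigma\sqrt n\le\|z\|\le\frac54\sigma\sqrt n$ and $\|X^tz\|_\infty\le\sigma\tau_p$. This fails with probability at most $2e^{-cn}+p^{-\alpha}$.

\subsection{Last step of the proof}
Set $C_1=16C_2$, $\lambda=\lambda_0\|z\|$, $h=\hat\beta-\beta$ and $\Delta=\Delta(h)$. By \eqref{kl}, $\lambda_0^2s\le C_1^2\e^{5/2}$, which we take to be at most $10^{-4}$. Optimality of $\hat\beta$ gives
\begin{equation}\label{basic}
0\le\|z-Xh\|\le\|z\|+\lambda_0\Delta .
\end{equation}
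If $\sigma=0$, then \eqref{comp} and \eqref{basic} force $h=0$. Let $\sigma>0$. Squaring \eqref{basic} yields
\[
\|Xh\|^2\le2\la z,Xh\ra+2\lambda\Delta+\lambda_0^2\Delta^2 .
\]
If $\Delta\ge0$, then $\lambda_0^2\Delta^2\le\frac12\|Xh\|^2$ by \eqref{comp}. If $\Delta<0$, then $\lambda_0^2\Delta^2\le\lambda|\Delta|$ by \eqref{basic}. In both cases,
\[
\tfrac12\|Xh\|^2\le2\la z,Xh\ra+\lambda\Delta+\lambda\Delta_+ .
\]
By \eqref{mau}, $2\la z,Xh\ra\le\frac\lambda4(\|h\|_1+\sqrt s\|Xh\|)$. Using \eqref{comp} again, we find
\[
\tfrac12\|Xh\|^2+\tfrac\lambda4\|h\|_1\le7\lambda\sqrt s\,\|Xh\| .
\]
Hence $\|Xh\|\le14\lambda\sqrt s$ and $\|h\|_1\le392\lambda s$. The bounds on $\hat\sigma$ follow from $|\sqrt n\,\hat\sigma-\|z\||\le\|Xh\|\le0.14\|z\|$. Finally,
\[
h=X^tz-X^t(y-X\hat\beta)-Hh,
\]
and the optimality conditions give $\|X^t(y-X\hat\beta)\|_\infty\le\lambda_0\sqrt n\,\hat\sigma\le2\lambda$. So $\|h\|_\infty\le\sigma\tau_p+2\lambda+\mu\|h\|_1\le C\sigma\Theta$. \qed

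\section{Proof of Theorem \ref{T3}}\label{S5}
We follow the oracle construction of \cite{CP,CD}. Take $\kappa=\e^3/(L\log(ep))$, with $\e$ small in terms of $\alpha$ and $\gamma$, and then $c$ small. With probability at least $1-3p^{-\alpha}-3e^{-cn}$, the set $T$ is regular and \eqref{chi}, \eqref{noise} and \eqref{orc} hold. Now $\nu\le K\e/\log p$.

Let $\omega=\sgn\beta_T$ and $\zeta=H_{\cdot T}G_T^{-1}\omega$. The rows of $H_{\cdot T}G_T^{-1}$ have norm at most $2\sqrt\nu$. By Hoeffding's inequality, $\|\zeta\|_\infty\le\gamma/10$ with probability at least $1-2p^{-\alpha}$. Note that $G_T^{-1}\omega=\omega-\zeta_T$.

We have $\lambda_0^2\,\omega^tG_T^{-1}\omega\le2s\lambda_0^2\le\e$. Define $\lambda>0$, and a vector $b$ supported on $T$, by
\[
\lambda^2=\frac{\lambda_0^2\|P_T^\perp z\|^2}{1-\lambda_0^2\,\omega^tG_T^{-1}\omega},\qquad b_T=\tilde\beta_T-\lambda G_T^{-1}\omega .
\]
Then $\lambda=(1+O(\e))(1+\gamma/2)\sigma\tau_p$. The residual $R=y-Xb=P_T^\perp z+\lambda X_TG_T^{-1}\omega$ satisfies $\lambda_0\|R\|=\lambda$ and $X_T^tR=\lambda\omega$. For $\e$ small,
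\[
\|X_{T^c}^tR\|_\infty\le\sigma\tau_p+\gamma\lambda/10<\lambda,\qquad \|b-\tilde\beta\|_\infty\le(1+\gamma/10)\lambda<(1+\gamma)\sigma\tau_p .
\]
So $\sgn b=\sgn\beta$, and $b$ satisfies the optimality conditions of \eqref{A}, strictly off $T$. Any other minimizer is then supported on $T$ and has a residual proportional to $R$. Applying $P_T^\perp$ shows that the two residuals are equal. Since $X_T$ is injective, the minimizer is unique. \qed

\appendix

\section{Proof of Proposition \ref{P1}}\label{AA}
The proposition follows from a deterministic statement.

\begin{lemm}[Containers]\label{cont}
Assume \eqref{par}. There are an absolute constant $K_0\ge1$ and families $\mathcal I_k$, $k\ge1$, of subsets of $[p]$ such that
\[
|I|\le K_0k/\kappa\quad(I\in\mathcal I_k),\qquad \log|\mathcal I_k|\le k\big(1+K_0\,\mu\log p/\e\big),
\]
and every set $A$ that is not regular satisfies $|A\cap I|\ge k/2$ for some $k>\e/\mu$ and some $I\in\mathcal I_k$.
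\end{lemm}

Indeed, let $I\in\mathcal I_k$. A union bound over the subsets of $I$ of size $\lceil k/2\rceil$, followed by the hypothesis on $\delta$, gives
\[
\bP(|T\cap I|\ge k/2)\le(2eK_0\delta/\kappa)^{k/2}\le e^{-2k}p^{-(K_0+\alpha)\mu k/\e}.
\]
Summing over $I$ and over $k>\e/\mu$ gives at most $\sum_{k\ge1}e^{-k}p^{-\alpha}\le p^{-\alpha}$.

We now prove the lemma. Let $v$ show that $A$ is not regular. Put $w=Hv$, $S=\{i\in A:|w_i|\ge1\}$ and $k=|S|\ge1$. Then
\begin{equation}\label{wit}
\|v\|_1<k/\e,\qquad \#\{i\in[p]:|w_i|\ge\tfrac12\}\le4k/\kappa .
\end{equation}
Also $1\le\mu\|v\|_1$, so $k>\e/\mu$. We locate $S$ in a decreasing sequence of sets, using larger and larger samples of $v$. Each set makes the next sample cheaper to describe.

\subsection{One refinement step}
Let $I\subset[p]$ with $|I|\le Dk$ and $D\ge1$. Let $\rho,\theta\in(0,1]$ satisfy $\rho\theta\ge\mu$. Put
\[
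D'=\frac{16}\kappa+\frac{136L}{\e\rho\theta},\qquad \Gamma=\frac{eDL}{\e\rho\theta}.
\]

\emph{Claim.} There is a family of at most $\exp\big(6(\rho k/\e)\log(\Gamma/\rho)\big)$ sets $I'\subset I$, each of size at most $D'k$, which does not depend on $(v,S)$ and has the following property. For every $(v,S)$ as above, some member satisfies $|S\cap(I\setminus I')|\le128\,\theta k$.

\medskip
\emph{Sampling.} Let $a_j=\|H_{Ij}\|^2$, so that $\sum_ja_j\le DkL$. Columns with $a_j=0$ do not affect $w_I$ and are ignored. Put $\rho_j=\min(\rho,a_j/(\theta\e))$. Call $j$ \emph{near} if $\rho_j=\rho$, and \emph{far} otherwise. For an integer vector $N$ and $i\in I$, define
\[
\hat w_i=\sum_j\frac{N_j}{\rho_j}H_{ij},\qquad \hat V_i=\frac1{\rho^2}\sum_{j\text{ near}}|N_j|H_{ij}^2,\qquad I'(N)=\Big\{i\in I:\ |\hat w_i|\ge\tfrac34\ \text{ or }\ \hat V_i\ge\tfrac\theta2\Big\}.
\]
Let the $|N_j|$ be independent Poisson variables with means $\rho_j|v_j|$, and give $N_j$ the sign of $v_j$. Then $\E\hat w_i=w_i$ and $\operatorname{Var}\hat w_i=V_i+V_i'$, where $V_i$ and $V_i'$ are the sums of $|v_j|H_{ij}^2/\rho_j$ over near and far $j$ respectively. Moreover,
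\[
\sum_{i\in I}V_i\le\frac{Lk}{\e\rho},\qquad \sum_{i\in I}V_i'\le\theta k,\qquad \E\hat V_i=V_i,\qquad \operatorname{Var}\hat V_i\le\frac{\mu^2}{\rho^2}V_i\le\theta^2V_i .
\]

\emph{Loss.} Let $i\in S\cap I$. If $V_i\le\theta$, Chebyshev's inequality for $\hat w_i$ gives $\bP(i\notin I'(N))\le16(\theta+V_i')$. If $V_i>\theta$, Chebyshev's inequality for $\hat V_i$ gives $\bP(i\notin I'(N))\le4\theta^2/V_i\le4\theta$. Hence
\[
\E|S\cap(I\setminus I'(N))|\le32\,\theta k .
\]

\emph{Size.} If $i\in I'(N)$, then $|w_i|\ge\frac12$, or $|\hat w_i-w_i|\ge\frac14$, or $\hat V_i\ge\frac\theta2$. By \eqref{wit},
\[
\E|I'(N)|\le\frac{4k}\kappa+16\sum_{i\in I}(V_i+V_i')+\frac2\theta\sum_{i\in I}V_i\le\frac{4k}{\kappa}+\frac{34Lk}{\e\rho\theta}=\frac{D'k}4 .
\]

\emph{Counting.} Put $\pi_j=\rho_j/\Gamma\le1/e$, so that $\sum_j\pi_j\le\rho k/e$. Let $\Phi(N)=\sum_j|N_j|\log(1/\pi_j)$. The map $x\mapsto x\log(\Gamma/x)$ increases on $(0,\rho]$. Therefore
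\[
\E\Phi(N)\le\Phi_0:=(\rho k/\e)\log(\Gamma/\rho).
\]
The number of integer vectors with $\Phi(N)\le4\Phi_0$ is at most
\[
e^{4\Phi_0}\sum_Ne^{-\Phi(N)}=e^{4\Phi_0}\prod_j\frac{1+\pi_j}{1-\pi_j}\le e^{4\Phi_0+3\sum_j\pi_j}\le e^{6\Phi_0}.
\]
Our family consists of the sets $I'(N)$ with $\Phi(N)\le4\Phi_0$ and $|I'(N)|\le D'k$. By Markov's inequality, with probability at least $1/4$ the loss, the size and $\Phi(N)$ are all at most four times the above bounds on their means. This proves the claim.

\subsection{Iteration}
Let $\rho_m=2^{10+m}\mu$, and let $M$ be the least $m\ge0$ with $\rho_m\ge\kappa L/\e$. Then
\[
\kappa\le\rho_M\le\max(2^{10}\mu,\,2\kappa L/\e)\le1 .
\]
For $0\le m\le M$, put $\theta_m=2^{-10}(2^{-m}+2^{m-M})$, so that $\rho_m\theta_m\ge\mu$. Start from $I=[p]$ and $D_0=p$. Apply the claim successively with $(D_m,\rho_m,\theta_m)$ for $m=0,\dots,M$, where $D_{m+1}$ is the resulting value of $D'$. Let $\mathcal I_k$ be the family of all sets that can be reached at the end.

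Along a suitable branch, the number of points of $S$ lost is at most $128k\sum_m\theta_m\le k/2$. Since $\theta_M\ge2^{-10}$ and $\rho_M\ge\kappa L/\e$, we have $D_{M+1}\le K/\kappa$.

It remains to count. We have $\theta_m\ge2^{-10}\rho_m$ and $L/\e\le1/\kappa$. So $D_m\le K/(\kappa\rho_m^2)$ for $1\le m\le M$, and
\[
\log(\Gamma_m/\rho_m)\le K\log\frac1{\kappa\rho_m}+\mathbf 1_{m=0}\log p .
\]
The $\rho_m$ grow geometrically and $\rho_M\ge\kappa\ge1/p$. Hence
\[
\log|\mathcal I_k|\le\frac{Kk}\e\Big(\rho_0\log p+\rho_M\log\frac1\kappa\Big)\le Kk\Big(\frac{\mu\log p}\e+\frac{\kappa L\log(1/\kappa)}{\e^2}\Big).
\]
By \eqref{kl}, the last term contributes at most $Kk\sqrt\e\le k$. \qed

\section{Proof of Proposition \ref{P2}}\label{AB}

\subsection{Column norms}
Let $A$ be regular. Applying the definition to $v=e_j/t$ gives
\[
\|H_{Aj}\|^2=\int_0^\mu2t\,\#\{i\in A:|H_{ij}|\ge t\}\,dt\le2\e\mu+2\kappa\sum_i\int_0^\infty\Big(|H_{ij}|-\frac t4\Big)_+dt\le2\e\mu+4\kappa L .
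\]

\subsection{A dense model}
From now on, $A$ is $3$-regular.

\begin{lemm}\label{dm}
Let $u$ be supported on $A$, with $\|u\|_\infty\le1$ and $\|u\|_1=k$. There are $u',\bar u\in\R^p$, with $u'_i$ between $0$ and $u_i$ for all $i$, such that
\[
\|u-u'\|_1\le k/2,\qquad \|\bar u\|_\infty\le6\kappa,\qquad \|\bar u\|_1\le4k,\qquad \|H(u'-\bar u)\|_\infty\le6\e .
\]
\end{lemm}

\begin{proof}
We may assume $k>0$. All the constraints but the last define a compact convex set of pairs $(u',\bar u)$. By the minimax theorem, it suffices to find in this set, for each $v$, a pair with $\la u'-\bar u,w\ra\le6\e\|v\|_1$, where $w=Hv$.

Let $t$ be a median of the numbers $|w_i|$ for the weights $|u_i|$, and let $u'=u\,\mathbf 1_{|w|\le t}$. Then $\|u-u'\|_1\le k/2$ and $\la u',w\ra\le tk$. If $t=0$, take $\bar u=0$. Otherwise, at least $k/2$ indices of $A$ have $|w_i|\ge t$. Applying $3$-regularity to $v/t$ gives
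\[
tk\le6\e\|v\|_1+6\kappa\sum_i(|w_i|-t/4)_+ .
\]
So $\bar u=6\kappa\,\sgn(w)\,\mathbf 1_{|w|>t/4}$ works if its $\ell_1$ norm is at most $4k$. If not, scale it down to have norm $4k$. Then $\la\bar u,w\ra\ge4k\cdot t/4=tk$, which also suffices.
\end{proof}

\subsection{Summing over scales}
Let $x$ be a unit vector supported on $A$. Order its coordinates by decreasing modulus and cut them into consecutive blocks $x_0,x_1,\dots$ of sizes $1,2,4,\dots$ Put $t_b=\|x_b\|_\infty$. For $b\ge1$ we have $2^{b-1}t_b^2\le\|x_{b-1}\|^2$, so $\sum_b2^bt_b^2\le3$.

For each nonzero block, apply Lemma \ref{dm} to $x_b/t_b$, then to the remainder $u-u'$, and so on. This gives $x_b=\sum_{m\ge0}x_{b,m}$ and vectors $\bar x_{b,m}$ such that, with $d_{b,m}=x_{b,m}-\bar x_{b,m}$,
\[
\|\bar x_{b,m}\|_1,\ \|d_{b,m}\|_1\le5t_b2^{b-m},\qquad \|\bar x_{b,m}\|_\infty\le6\kappa t_b,\qquad \|Hd_{b,m}\|_\infty\le6\e t_b .
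\]
Let $\bar x=\sum_{b,m}\bar x_{b,m}$ and $d=x-\bar x$. Expand $d^tHd$ and $\|\bar x\|^2$. In each term, use the $\ell_1$ bound for the factor with the smaller value of $b-m$, and the $\ell_\infty$ bound for the other. We obtain $|d^tHd|\le30\e\Sigma$ and $\|\bar x\|^2\le30\kappa\Sigma$, where
\begin{align*}
\Sigma&=\sum_{b,m,b',m'}t_bt_{b'}\min(2^{b-m},2^{b'-m'})\\
&=\sum_{m,m'}2^{-(m+m')/2}\sum_{b,b'}(2^{b/2}t_b)(2^{b'/2}t_{b'})\,2^{-|b-b'-m+m'|/2}\ \le\ K
\end{align*}
by Young's convolution inequality. In particular $\|\bar x\|$ and $\|X\bar x\|$ are at most $K\sqrt{\kappa L}\le K\e$.

Put $\Lambda=\|H_{AA}\|$, so that $\|Xx\|\le1+\Lambda$. We have
\[
x^tHx=d^tHd+2\bar x^tHx-\bar x^tH\bar x,\qquad |\bar x^tHx|\le\|X\bar x\|\|Xx\|+\|\bar x\|,\qquad |\bar x^tH\bar x|\le L\|\bar x\|^2 .
\]
Taking the supremum over $x$ gives $\Lambda\le K\e(1+\Lambda)$. For small $\e$, the bound $\Lambda\le K\e$ follows. \qed

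\section{Proof of Proposition \ref{P3}}\label{AC}

\subsection{Reduction to a Gaussian supremum}
Let $\mathcal K=\{h:\|h\|_1\le1,\ \sqrt s\|Xh\|\le1\}$ and $Z=\sup_{h\in\mathcal K}\|(Hh)_T\|_1$. We must show that $Z\le1/4$ with high probability. The variable $Z$ increases with $T$, and $s$ is a median of the binomial law $\mathcal B(p,s/p)$. At the cost of a factor $2$ in the probability, we may therefore let $T$ contain each index independently with probability $\delta=s/p$.

As $0\le|(Hh)_i|\le\mu$ on $\mathcal K$, the variable $Z/\mu$ is self-bounding. By \cite[Theorem 6.12]{BLM},
\[
\bP(Z\ge\E Z+t)\le\exp\Big(-\frac{t^2}{\mu(2\E Z+2t/3)}\Big).
\]
If $\E Z\le1/16$, it follows that $\bP(Z>1/4)\le e^{-1/(8\mu)}\le p^{-\alpha}$. It thus suffices to prove $\E Z\le1/16$.

On $\mathcal K$ we have $\delta\|Hh\|_1\le\delta\sqrt p\,\|X^tXh\|+\delta\le\sqrt{\delta L}+\delta$. For independent uniform signs $\eta_i$ and standard Gaussian variables $g_i$, the comparison inequalities of \cite[Chapter 4]{LT} state that, for $t$ ranging over any bounded set,
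\[
\E\sup_t\sum_i\eta_i|t_i|\le\E\sup_t\sum_i\eta_it_i\le\sqrt{\pi/2}\ \E\sup_t\sum_ig_it_i .
\]
Together with symmetrization, they give
\begin{equation}\label{sym}
\E Z\le\sqrt{\delta L}+\delta+\sqrt{2\pi}\ \E\sup_{h\in\mathcal K}\la H_{\cdot T}\,g,h\ra,\qquad g\sim\mathcal N(0,I_T).
\end{equation}
By Proposition \ref{P1}, $T$ is regular with probability at least $1-p^{-4}$. In the next two subsections we fix a regular $T$.

\subsection{The frozen process}
Let $a=1/100$. Let $(W_t)_{t\le1}$ be a standard Brownian motion in $\R^T$, and take $g=W_1$. For a regular set $B$, put
\[
M_B=H_{\cdot T}-X^tX_BG_B^{-1}H_{BT}.
\]
The rows of $M_B$ indexed by $B$ vanish.

Start from $\xi_0=0$ and $B=\emptyset$, and run $d\xi_t=M_B\,dW_t$. Whenever a coordinate outside $B$ has modulus $a$, add its index to $B$, one index at a time. If the enlarged set is not regular, stop, call this set $B^+$, and say that the process \emph{fails}. Otherwise continue, up to time $1$. Let $\tau\le1$ be the final time. Throughout, $\|\xi_t\|_\infty\le a$, and $|\xi_{t,j}|=a$ for $j\in B$.

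If the process does not fail, then
\[
H_{\cdot T}\,g=\xi_1+X^tU,\qquad U=\int_0^\tau X_BG_B^{-1}H_{BT}\,dW_t .
\]
The supremum in \eqref{sym} is then at most $a+\|U\|/\sqrt s$. By Proposition \ref{P2}, $\|X_BG_B^{-1}\|^2\le2$ and $\sum_{i\in T}\|H_{Bi}\|^2\le\nu|T|$. It\^o's isometry gives $\E\|U\|^2\le2\nu|T|$.

\subsection{The probability of failure}
On failure, $T\cup B^+$ is $3$-regular, being the union of two regular sets and a singleton. Let $B\subset B^+$ be any set used before time $\tau$. By Proposition \ref{P2},
\begin{equation}\label{Mb}
\|M_B^tu\|\le4r\|u\|\quad\text{if }\supp u\subset B^+,\qquad \|M_B^te_j\|\le2\sqrt\nu\quad\text{for all }j .
\end{equation}
Indeed, $M_B^tu=H_{T\cdot}u-H_{TB}G_B^{-1}X_B^tXu$, with $\|H_{TB^+}\|\le r$, $\|G_B^{-1}\|\le2$ and $\|X_B^tX_{B^+}\|\le3/2$. For $u=e_j$, this expression vanishes if $j\in B$, and has norm at most $\sqrt\nu+2r\sqrt\nu$ otherwise.

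By Lemma \ref{cont}, failure implies $|B^+\cap I|\ge k/2$ for some $k>\e/\mu$ and some $I\in\mathcal I_k$. Fix $k$ and $I$, and call this event $E$. Put
\[
\ell=\log(4K_0/\kappa),\qquad m=\lceil k/\ell\rceil,\qquad V=4\nu+64r^2/\ell,\qquad \theta=a/V .
\]
For $c$ small we have $\ell\le\e/\mu<k$, so $m\le2k/\ell$. With \eqref{kl}, we also get $V\ell\le K\e^2$.

For each of the $(2|I|)^m$ sequences of $m$ signed indices in $I$, let $u$ be the sum of the corresponding vectors $\pm e_j$. The variable
\[
Y=\exp\Big(\theta\la u,\xi_\tau\ra-\frac{\theta^2}2\int_0^\tau\|M_B^tu\|^2dt\Big)
\]
has mean at most $1$.

Suppose that $E$ occurs, and let $S=B^+\cap I$. Consider the $|S|^m$ sequences whose indices lie in $S$ and carry the signs of $\xi_\tau$. Each has $\la u,\xi_\tau\ra=ma$. A uniformly chosen such sequence has independent terms. So, by \eqref{Mb}, the average of $\|M_B^tu\|^2$ over these sequences is at most
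\[
4m\nu+16r^2m^2/|S|\le mV
\]
at every time. By Jensen's inequality, the sum of all the variables $Y$ is at least $(k/2)^me^{ma^2/(2V)}$ on $E$. Markov's inequality now gives
\[
\bP(E)\le\Big(\frac{4|I|}k\Big)^me^{-ma^2/(2V)}\le\exp\Big(m\ell\Big(1-\frac{a^2}{2V\ell}\Big)\Big)\le e^{-4k}
\]
for $\e$ small. Under \eqref{main2}, $|\mathcal I_k|\le e^{2k}$. The process therefore fails with probability at most $\sum_{k>\e/\mu}e^{-2k}\le p^{-4}$.

\subsection{Conclusion}
The event that $T$ is not regular or that the process fails has probability at most $2p^{-4}$. On that event, we bound the supremum in \eqref{sym} by $\mu\|g\|_1$. By the Cauchy--Schwarz inequality, this contributes at most $\sqrt2\,\mu$ to the expectation. Since $\E|T|=s$, we obtain
\[
\E Z\le\sqrt{\delta L}+\delta+\sqrt{2\pi}\,\big(a+\sqrt{2\nu}+\sqrt2\,\mu\big)\le\frac1{16}
\]
for $\e$ and $c$ small enough. \qed

\begin{thebibliography}{99}\small
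\bibitem{BMS} J. Balogh, R. Morris, W. Samotij, Independent sets in hypergraphs, J. Amer. Math. Soc. 28 (2015).
\bibitem{Be} P. C. Bellec, Localized Gaussian width of $M$-convex hulls with applications to Lasso and convex aggregation, Bernoulli 25 (2019).
\bibitem{BCW} A. Belloni, V. Chernozhukov, L. Wang, Square-root lasso: pivotal recovery of sparse signals via conic programming, Biometrika 98 (2011).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, 2013.
\bibitem{BT} J. Bourgain, L. Tzafriri, On a problem of Kadison and Singer, J. Reine Angew. Math. 420 (1991).
\bibitem{BNST} C. Butucea, M. Ndaoud, N. Stepanova, A. Tsybakov, Variable selection with Hamming loss, Ann. Statist. 46 (2018).
\bibitem{CP} E. J. Cand\`es, Y. Plan, Near-ideal model selection by $\ell_1$ minimization, Ann. Statist. 37 (2009).
\bibitem{CZ} Z. Chen, Y. Zhang, Y. Ji, Z. Dong, W. Liu, A linear sparsity guarantee on random supports for subsampled unitary matrices, arXiv:2612.01557.
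\bibitem{CD} S. Chr\'etien, S. Darses, Sparse recovery with unknown variance: a LASSO-type approach, arXiv:1101.0434.
\bibitem{CD12} S. Chr\'etien, S. Darses, Invertibility of random submatrices via tail decoupling and a matrix Chernoff inequality, Statist. Probab. Lett. 82 (2012).
\bibitem{De} A. Derumigny, Improved bounds for square-root Lasso and square-root Slope, Electron. J. Stat. 12 (2018).
\bibitem{Go} W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn--Banach theorem, Bull. Lond. Math. Soc. 42 (2010).
\bibitem{KW} D. Kleitman, K. Winston, On the number of graphs without 4-cycles, Discrete Math. 41 (1982).
\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.
\bibitem{LM} S. Lovett, R. Meka, Constructive discrepancy minimization by walking on the edges, SIAM J. Comput. 44 (2015).
\bibitem{NT} M. Ndaoud, A. Tsybakov, Optimal variable selection and adaptive noisy compressed sensing, arXiv:1809.03145.
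\bibitem{NV} R. Nenadov, L. Verlinde, Positive semidefiniteness of random submatrices, arXiv:2611.25662.
\bibitem{Pi} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, S\'eminaire d'analyse fonctionnelle, \'Ecole Polytechnique, 1980--81.
\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan, Dense subsets of pseudorandom sets, Proc. FOCS, 2008.
\bibitem{RS} S. Ruetz, K. Schnass, Submatrices with non-uniformly selected random supports and insights into sparse approximation, arXiv:2012.02082.
\bibitem{ST} D. Saxton, A. Thomason, Hypergraph containers, Invent. Math. 201 (2015).
\bibitem{Sch} K. Schnass, Conditioning of incoherent sub-dictionaries sampled from a coherent dictionary, arXiv:2606.24323.
\bibitem{SZ} T. Sun, C.-H. Zhang, Scaled sparse linear regression, Biometrika 99 (2012).
\bibitem{Tr08} J. A. Tropp, Norms of random submatrices and sparse approximation, C. R. Math. Acad. Sci. Paris 346 (2008).
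\bibitem{Tr08b} J. A. Tropp, The random paving property for uniformly bounded matrices, Studia Math. 185 (2008).
\bibitem{Wa} M. J. Wainwright, Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso), IEEE Trans. Inform. Theory 55 (2009).
\end{thebibliography}

\end{document}
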